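\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Optimal bounds for derivatives of the solution of the variance-gamma Stein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best constants in the uniform bounds for derivatives of every order of the solution $f$ of the variance-gamma Stein equation with parameters $r$, $\theta$, $\sigma$ and test function $h$. The main estimate is $\|f^{(n+1)}\|\leq 2\|h^{(n)}\|/(\sigma^2(r+n))$. It holds, and its constant is optimal, for every $n\geq0$ and every choice of the parameters. This settles an open problem of D\"obler, Gaunt and Vollmer; for $\theta\neq0$, the previous bounds grew exponentially in $r$. We also identify the best constants in the bounds for $\|f^{(n)}\|$ in terms of $\|h^{(n)}\|$ and of $\|h^{(n+1)}\|$, and we obtain weighted estimates. Finally, we apply the results to the Malliavin--Stein bound for variance-gamma approximation.
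\end{abstract}

\noindent\textbf{AMS 2020 Subject Classification:} 60F05; 60E15; 34B27

\section{Introduction}

Stein's method \cite{stein} compares a random variable $W$ with a target $Z$ by means of a differential equation associated with the law of $Z$. The constants in the bounds for its solution, known as Stein factors, pass directly into the resulting error bounds. In this paper we determine these constants for variance-gamma targets.

\subsection{Stein's method for variance-gamma approximation}

Let $r>0$, $\theta\in\R$ and $\sigma>0$, and put $\nu=(r-1)/2$, $\alpha=\sqrt{\theta^2+\sigma^2}/\sigma^2$ and $\beta=\theta/\sigma^2$. A random variable $Z\sim\mathrm{VG}(r,\theta,\sigma,0)$ has density
\begin{equation}\label{density}
p(x)=\frac{e^{\beta x}}{\sigma\sqrt{\pi}\,\Gamma(r/2)}\bigg(\frac{|x|}{2\sqrt{\theta^2+\sigma^2}}\bigg)^{\nu}K_\nu(\alpha|x|),\quad x\in\R.
\end{equation}
Here and below, $I_\nu$ and $K_\nu$ are the modified Bessel functions. A non-zero location parameter only translates the results. The family contains the Laplace and product normal laws, and has the normal and gamma laws as limits. Its Stein equation, due to Gaunt \cite{g14}, is
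\begin{equation}\label{steineq}
Lf(x):=\sigma^2xf''(x)+(\sigma^2r+2\theta x)f'(x)+(r\theta-x)f(x)=\tilde h(x),
\end{equation}
where $\tilde h=h-\E h(Z)$. Throughout, $h$ is measurable and of at most polynomial growth, and $f$ denotes the solution
\begin{align}
f(x)&=-\frac{e^{-\beta x}K_\nu(\alpha|x|)}{\sigma^2|x|^\nu}\int_0^xe^{\beta y}|y|^\nu I_\nu(\alpha|y|)\tilde h(y)\dd y\nonumber\\
&\quad-\frac{e^{-\beta x}I_\nu(\alpha|x|)}{\sigma^2|x|^\nu}\int_x^\infty e^{\beta y}|y|^\nu K_\nu(\alpha|y|)\tilde h(y)\dd y.\label{soln}
\end{align}
For bounded $h$, this is the only solution such that $f$ and $f'$ are bounded (\cite{g14}, Lemma 3.3, and \cite{thesis}, Lemma 3.14). Since $\E h(W)-\E h(Z)=\E[Lf(W)]$, applications require bounds on the derivatives of $f$.

\subsection{Estimates for the solution}

For the standard normal Stein equation, the optimal estimates are known:
\begin{equation}\label{normal}
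\|f^{(n)}\|\leq\frac{\|h^{(n+1)}\|}{n+1},\quad
\|f^{(n)}\|\leq\frac{\Gamma(\frac{n+1}{2})}{\sqrt2\,\Gamma(\frac n2+1)}\|h^{(n)}\|,\quad
\|f^{(n+1)}\|\leq2\|h^{(n)}\|.
\end{equation}
See \cite{gr}, \cite{g16} and \cite{daly}, respectively, and \cite{g24} for their optimality. Rapin and Swan \cite{rs} recently developed a corresponding theory for first order Stein equations, with sharp results for the integrated Pearson family. They list second order equations such as \eqref{steineq} as a possible extension.

Much less is known for \eqref{steineq}. For $\theta=0$, it was shown in \cite{g14} that $\|f'\|\leq2\|\tilde h\|/(\sigma^2r)$. D\"obler, Gaunt and Vollmer \cite{dgv} used their iterative technique to bound derivatives of all orders for all $\theta$. Their bound on $\|f^{(n+1)}\|$ involves all of $\|\tilde h\|,\|h'\|,\ldots,\|h^{(n)}\|$. One of its base cases, in the form given in \cite{g22}, is
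\[
\|f'\|\leq\frac{\|\tilde h\|}{\sigma^2}\bigg\{\frac2r+\frac{2\sqrt\pi}{\sqrt{2r-1}}\bigg(1+\frac{\theta^2}{\sigma^2}\bigg)^{r/2}\bigg\},\quad r\geq2.
\]
In Section 3.2.4 of \cite{dgv} they pose the problem of obtaining the rate $(r+n)^{-1}$ when $\theta\neq0$. Bounds for Lipschitz test functions were later found by Gaunt. For $\theta=0$, he proved in \cite{g20} that $\|f\|\leq\frac72\|h'\|$ and $\|f''\|\leq9\|h'\|/(\sigma^2(r+1))$. For general $\theta$, he obtained in \cite{g22} bounds on $f$, $f'$, $f''$ and $f^{(3)}$, whose constants again grow exponentially in $r$ when $\theta\neq0$. These bounds are used in the six moment theorems of \cite{g22} and \cite{aet}.

We prove the variance-gamma counterparts of all three inequalities in \eqref{normal}. The principal one is
\begin{equation}\label{headline}
\|f^{(n+1)}\|\leq\frac{2}{\sigma^2(r+n)}\|h^{(n)}\|,\quad n\geq0,
\end{equation}
and its constant is optimal for each $n$, $r$, $\theta$ and $\sigma$. Thus the rate sought in \cite{dgv} is correct, the lower derivatives of $h$ are not needed, and the best constant does not depend on $\theta$.

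Two ingredients come from earlier work. The first is the semigroup method of \cite{barbour}, in the form developed for self-decomposable laws by Arras and Houdr\'e \cite{ah}. It gives the factor $1/(n+1)$ for a different, non-local, Stein equation for variance-gamma and bilateral gamma laws \cite{bu,biv}. Our formula \eqref{rep} is an average of that solution over an asymmetric Laplace shift, so the counterpart of the first bound in \eqref{normal} is only a small step from those papers. The second is the use of iterated tail integrals to determine the signs of kernels, as in \cite{daly} and \cite{rs}. For \eqref{steineq} the kernels have three pieces and satisfy a third order equation. The main new work is to estimate the positive part of the kernel of $f^{(n+1)}$ without any loss.

\subsection{Outline of the paper}

In Section 2, we represent the derivatives of $f$ by kernels and prove the inequalities for these kernels that we need. Section 3 contains the bounds for the solution: they are stated in Section 3.1 and proved in Section 3.2. In Section 4, we apply them to the Malliavin--Stein method. Some calculations with gamma functions are deferred to Appendix A.

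\section{A kernel approach to bounding the solution}

Put
\[
s=\frac r2,\quad a=\sqrt{\theta^2+\sigma^2}+\theta,\quad b=\sqrt{\theta^2+\sigma^2}-\theta,\quad Q(z)=(1-az)(1+bz).
\]
Then $ab=\sigma^2$ and $Q(z)=1-2\theta z-\sigma^2z^2$. The variable $Z$ has the law of $aX-bX'$, where $X$ and $X'$ are independent $\Gamma(s,1)$ variables \cite{kkp}. Hence $\E e^{zZ}=Q(z)^{-s}$ for $-1/b<\operatorname{Re}z<1/a$.

Replacing $(\theta,h(x))$ by $(-\theta,h(-x))$ replaces $f(x)$ by $-f(-x)$. As we allow both signs of $\theta$, it will be enough to work with $x>0$. We call $h$ \emph{regular} if it is smooth and each of its derivatives has at most polynomial growth. We write $\|\cdot\|$ for the essential supremum norm.

For $0<t<1$, let
\[
\psi_t(y)=t^{s-1}e^{-y/t}\sum_{k=0}^\infty\frac{(s)_k}{(k!)^2}\Big(\frac{(1-t)y}{t}\Big)^k,\quad y>0,
\]
where $(s)_k=s(s+1)\cdots(s+k-1)$. Termwise integration gives $\int_0^\infty e^{zy}\psi_t(y)\dd y=(1-tz)^{s-1}(1-z)^{-s}$ for $z<1$, so $\psi_t$ is a probability density. Let $W_t=a\xi-b\xi'$, where $\xi,\xi'$ are independent with density $\psi_t$, and let $w_t$ be the density of $W_t$. Then
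\begin{equation}\label{mgf}
\E e^{zW_t}=Q(tz)^{s-1}Q(z)^{-s}.
\end{equation}

\begin{lemma}\label{lemW}
The density $w_t$ is positive, unimodal and locally Lipschitz. Moreover:
\begin{enumerate}
\item[(i)] If $r\geq2$, then $\|w_t\|\leq\frac{2}{a+b}\int\psi_t^2\leq\frac1{a+b}$. When $\theta=0$, the middle expression equals $w_t(0)$.
\item[(ii)] If $r\leq2$, then $W_t$ has the law of $a_t\eta-b_t\eta'$, where
\[
a_t=a(t+(1-t)V),\qquad b_t=b(t+(1-t)V').
\]
Here $\eta,\eta'$ are standard exponential, $V,V'$ are $\mathrm{Beta}(s,1-s)$ (equal to $1$ if $s=1$), and all four are independent. Also,
\begin{equation}\label{moments}
\E\frac1{a_tb_t}=\frac{t^{r-2}}{\sigma^2},\qquad \|w_t\|=w_t(0)=\E\frac1{a_t+b_t}\leq\frac{t^{s-1}}{a+b}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d_k=(s)_k/k!$. The ratio $d_{k+1}/d_k=(s+k)/(k+1)$ is non-increasing, and hence so is the quotient of power series $\sum d_{k+1}y^k/k!\,\big/\sum d_ky^k/k!$ for $y>0$. Therefore $\psi_t$ is log-concave. Convolution preserves log-concavity \cite{prekopa}, so $w_t$ is log-concave. Being positive, it is unimodal and locally Lipschitz. By the log-concavity of $\psi_t$,
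\[
w_t(y)=\int_\R\psi_t\Big(\frac ya+b\tau\Big)\psi_t(a\tau)\dd\tau\leq\int_\R\psi_t\Big(\frac{y}{2a}+\frac{a+b}2\tau\Big)^2\dd\tau=\frac2{a+b}\int\psi_t^2,
\]
with equality if $a=b$ and $y=0$. By Plancherel's theorem, $\int\psi_t^2\leq\frac1{2\pi}\int(1+\tau^2)^{-1}\dd\tau=\frac12$.

(ii) We use the beta integral $\E[(V\lambda+(1-V)\lambda')^{-1}]=\lambda^{-s}(\lambda')^{s-1}$, valid for $\lambda,\lambda'>0$. Put $U=t+(1-t)V$. The choice $(\lambda,\lambda')=(1-z,1-tz)$ shows that $U\eta$ has density $\psi_t$, and the choice $(1,t)$ gives $\E U^{-1}=t^{s-1}$. Given $V$ and $V'$, the density of $a_t\eta-b_t\eta'$ is $e^{-y/a_t}/(a_t+b_t)$ for $y>0$ and $e^{y/b_t}/(a_t+b_t)$ for $y<0$. The assertions follow from this and from the convexity inequality $(aU+bU')^{-1}\leq(a/U+b/U')/(a+b)^2$.
\end{proof}

For $m\geq0$, define
\begin{equation}\label{kernel}
G_m(x,y)=\int_0^1t^mw_t(y-tx)\dd t.
\end{equation}
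By Lemma \ref{lemW}, $\int|w_t'|=2\|w_t\|$ is integrable in $t$. So $G_m$ is positive, bounded and jointly continuous, and $\partial_yG_m(x,\cdot)$ is an integrable function. By \eqref{mgf},
\begin{equation}\label{transform}
\int_\R e^{zy}G_m(x,y)\dd y=z^{-m-1}Q(z)^{-s}\int_0^z\zeta^mQ(\zeta)^{s-1}e^{x\zeta}\dd\zeta.
\end{equation}
To describe $G_m$ explicitly, let $P_0=\bar P_0=p$. Let $J_0(y)=0$ for $y\leq0$, and
\begin{equation}\label{Jdef}
J_0(y)=\frac1{\sigma^r\Gamma(s)^2}\int_0^y\tau^{s-1}e^{\tau/b}(y-\tau)^{s-1}e^{-(y-\tau)/a}\dd\tau,\quad y>0.
\end{equation}
Define the iterated integrals
\[
P_{k+1}(y)=\int_{-\infty}^yP_k,\qquad\bar P_{k+1}(y)=\int_y^\infty\bar P_k,\qquad J_{k+1}(y)=\int_{-\infty}^yJ_k.
\]
Finally, for $x>0$, let $A_m(x)$, $B_m(x)$ and $C_m(x)$ be the integrals of $|z|^m|Q(z)|^{s-1}e^{xz}$ over $z\in(0,1/a)$, $z\in(-1/b,0)$ and $z\in(-\infty,-1/b)$, respectively.

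\begin{lemma}\label{lemrep}
For regular $h$ and $m\geq0$,
\begin{equation}\label{rep}
f^{(m)}(x)=-\int_0^1t^m\,\E h^{(m+1)}(tx+W_t)\dd t=-\int_\R G_m(x,y)h^{(m+1)}(y)\dd y.
\end{equation}
For $x>0$,
\begin{equation}\label{explicit}
G_m(x,y)=\begin{cases}A_m(x)\bar P_{m+1}(y),&y\geq x,\\ B_m(x)P_{m+1}(y)-C_m(x)J_{m+1}(y),&y\leq x.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
First let $h(x)=e^{zx}$ with $z$ purely imaginary. For $m=0$, the right-hand side of \eqref{rep} is $-Q(z)^{-s}\int_0^zQ(\zeta)^{s-1}e^{x\zeta}\dd\zeta$. This function and its derivative are bounded. It solves \eqref{steineq}, because
\[
L\big(Q(\zeta)^{s-1}e^{x\zeta}\big)=-\partial_\zeta\big(Q(\zeta)^se^{x\zeta}\big).
\]
It therefore equals $f$. Now for $x\neq0$, formula \eqref{soln} has the form $f(x)=\int g_x(y)h(y)\dd y$, where $g_x$ is integrable with exponentially small tails. We have just shown that $g_x$ and $\partial_yG_0(x,\cdot)$ have the same Fourier transform, so they are equal. Integration by parts gives \eqref{rep} for $m=0$ and all regular $h$. We may differentiate under the integral sign, since the $W_t$ have uniformly bounded exponential moments near $z=0$. This proves \eqref{rep}.

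Let $x>0$. We have $1/b=\alpha+\beta$ and $1/a=\alpha-\beta$. The integral representations of $I_\nu$ and $K_\nu$ (\cite{nist}, 10.32.2 and 10.32.8) then give
\begin{equation}\label{bessel}
J_0(y)=\frac{\sqrt\pi\,e^{\beta y}y^\nu I_\nu(\alpha y)}{\sigma^r(2\alpha)^\nu\Gamma(s)},\qquad
C_0(x)=\frac{\sigma^{r-2}(2\alpha)^\nu\Gamma(s)}{\sqrt\pi}\,\frac{e^{-\beta x}K_\nu(\alpha x)}{x^\nu}.
\end{equation}
So the first term of \eqref{soln} is $-C_0(x)\int_0^xJ_0\tilde h$. It follows that $g_x$ is a multiple of $p$ on $(x,\infty)$, and that $g_x+C_0(x)J_0$ is a multiple of $p$ on $(-\infty,x)$. Integrating from $\pm\infty$ gives \eqref{explicit} for $m=0$, with some coefficients $A$ and $B$ in place of $A_0(x)$ and $B_0(x)$.

The function $G_0(x,\cdot)-A\bar P_1$ is bounded and vanishes on $(x,\infty)$, and $\int e^{zy}\bar P_1(y)\dd y=z^{-1}Q(z)^{-s}$ for $0<z<1/a$. Multiplying \eqref{transform} by $zQ(z)^s$ and letting $z\uparrow1/a$ therefore gives $A=A_0(x)$. In the same way, $z\downarrow-1/b$ gives $B=B_0(x)$.

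By \eqref{kernel},
\[
G_{m+1}(x,y)=\partial_x\int_y^\infty G_m(x,y')\dd y'=-\partial_x\int_{-\infty}^yG_m(x,y')\dd y'.
\]
Since $A_m'=A_{m+1}$, $B_m'=-B_{m+1}$ and $C_m'=-C_{m+1}$, formula \eqref{explicit} follows by induction on $m$.
\end{proof}

From now on we fix $n\geq0$ and write
\[
N=r+n,\qquad\gamma=\frac1a-\frac1b=-\frac{2\theta}{\sigma^2},\qquad\gamma_+=\max(\gamma,0),\qquad j(y)=\frac{J_n(y)}{J_{n+1}(y)}.
\]

\begin{lemma}\label{lemJ}
\begin{enumerate}
\item[(i)] For each $k\geq0$, the ratio $J_k/P_k$ is non-decreasing on $\R$.
\item[(ii)] For $y>0$, we have $j(y)\geq n/y$ and $j(y)\geq N/y-\gamma_+/2$.
\item[(iii)] If $r\geq2$, then $j\geq1/b$, the function $J_n$ is non-decreasing, and all $P_k$ and $\bar P_k$ are log-concave.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ratio $J_0/P_0$ vanishes for $y<0$. By \eqref{bessel}, for $y>0$ it is a positive multiple of $I_\nu(\alpha y)/K_\nu(\alpha y)$. This increases, by the Wronskian identity $(I_\nu/K_\nu)'(y)=1/(yK_\nu(y)^2)$. A monotone ratio remains monotone when numerator and denominator are both integrated from $-\infty$.

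(ii) The first bound follows from $J_{n+1}(y)=\frac1{n!}\int_0^y(y-\tau)^nJ_0(\tau)\dd\tau$. Inserting \eqref{Jdef} into this formula shows that $J_{n+1}(y)$ is a constant multiple of $y^N\E e^{yT}$. Here $T=D_1/b-D_2/a$, and $(D_1,D_2,D_3)$ has the Dirichlet distribution with parameters $(s,s,n+1)$. As $\log\E e^{yT}$ is convex in $y$,
\[
j(y)=(\log J_{n+1})'(y)\geq\frac Ny+\E T=\frac Ny-\frac{\gamma s}{N+1}\geq\frac Ny-\frac{\gamma_+}2.
\]

(iii) For every $k$, the function $e^{-y/b}J_k(y)$ is the convolution of the non-decreasing function $y^{s-1}\mathbf 1(y>0)$ with a non-negative function. It is therefore non-decreasing, which gives the first two claims. The last holds because the $\Gamma(s,1)$ density and the indicators of half-lines are log-concave, and convolution preserves this property.
\end{proof}

In the remaining lemmas of this section, $r\geq2$ and $x>0$ are fixed. Put
\[
u(y)=G_{n+1}(x,y),\qquad v=u',\qquad M=-v',\qquad H(y)=(n+1)u(y)-yv(y),
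\]
where $M$ is defined for $y\neq x$. By \eqref{explicit},
\begin{equation}\label{Mform}
M(y)=\begin{cases}-A_{n+1}(x)\bar P_n(y),&y>x,\\ C_{n+1}(x)J_n(y)-B_{n+1}(x)P_n(y),&y<x.\end{cases}
\end{equation}
Let $m_-=M(x-)$ and $m_+=-M(x+)>0$.

\begin{lemma}\label{lemM}
The function $v$ is continuous, and
\begin{gather}
m_-+m_+=\frac1{\sigma^2x},\label{jump}\\
H(y)=\sigma^2\big\{yM'(y)-(N-1-\gamma y)M(y)+\gamma(s+n)v(y)\big\},\quad y>0,\ y\neq x.\label{ode}
\end{gather}
There is a point $c\in(0,x)$ such that $M(c)=0$, $M>0$ on $(c,x)$, and $M\leq0$ elsewhere. Moreover, $M/J_n$ is non-decreasing on $(0,x)$, and
\begin{equation}\label{mass}
\int_c^yM\leq\frac{M(y)}{j(y)},\quad c<y<x.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat u(z)=\int e^{zy}u(y)\dd y$. Multiplying \eqref{transform}, with $m=n+1$, by $z^{n+2}Q(z)^s$ and differentiating gives
\[
zQ\hat u'+(n+2)Q\hat u+szQ'\hat u=e^{xz}.
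\]
Multiplication by $z$ corresponds to $-\mathrm d/\mathrm dy$, and $\mathrm d/\mathrm dz$ corresponds to multiplication by $y$. Hence, in the sense of distributions,
\[
\big[\sigma^2(yu)'''-2\theta(yu)''-(yu)'\big]+(n+2)\big[u+2\theta v-\sigma^2v'\big]+\big[r\theta v-\sigma^2rv'\big]=\delta_x.
\]
As $2\theta=-\sigma^2\gamma$, this simplifies to
\[
\sigma^2\big\{yv''-(N-1-\gamma y)v'-\gamma(s+n)v\big\}+H=\delta_x.
\]
Away from $x$ this is \eqref{ode}. A jump of $v$ at $x$ would produce a term in $\delta_x'$ that nothing could cancel, so $v$ is continuous. Comparing the coefficients of $\delta_x$ then gives \eqref{jump}.

By \eqref{Mform}, $M$ is negative on $(-\infty,0]$ and on $(x,\infty)$, and continuous on $(-\infty,x)$. Also $\int M=0$, since $v$ vanishes at $\pm\infty$. By Lemma \ref{lemJ}(i), $M/P_n$ is non-decreasing on $(-\infty,x)$, which gives the point $c$. The same lemma shows that $M/J_n$ is non-decreasing on $(0,x)$. Integrating $M(\tau)\leq M(y)J_n(\tau)/J_n(y)$ over $\tau\in(c,y)$ yields \eqref{mass}.
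\end{proof}

The quantity to be estimated is the mass of the positive part of $M$,
\[
F=\int_c^xM=F_-+F_+,\qquad\text{where}\quad F_-=v(c)=\max v>0,\quad F_+=-v(x)>0.
\]
From \eqref{jump}, \eqref{mass} and Lemma \ref{lemJ}(ii), we have $1/\sigma^2\geq(N-\gamma_+x/2)F+xm_+$. When $\gamma\leq0$, this already gives $F\leq1/(\sigma^2N)$. When $\gamma>0$, the following lemma shows that the term $xm_+$ makes up the deficit.

\begin{lemma}\label{lemkey}
If $\gamma>0$, then $m_+\geq\gamma F/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: $F_-\leq F_+$.} On $(c,x)$, the function $M=(M/J_n)J_n$ is a product of positive non-decreasing functions. So $v$ is concave on $[c,x]$, and
\[
\tfrac12(x-c)(F_--F_+)\leq\int_c^xv=u(x)-u(c).
\]
This proves the claim if $u(x)\leq u(c)$. Suppose instead that $u(x)>u(c)$. We have
\[
\frac{F_-}{u(c)}\leq\frac{P_{n+1}(c)}{P_{n+2}(c)}\leq\frac{P_{n+1}(0)}{P_{n+2}(0)}\leq\frac{\bar P_{n+1}(0)}{\bar P_{n+2}(0)}\leq\frac{\bar P_{n+1}(x)}{\bar P_{n+2}(x)}=\frac{F_+}{u(x)}.
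\]
The first inequality holds because $u/P_{n+2}$ is non-increasing on $(-\infty,x)$, by \eqref{explicit} and Lemma \ref{lemJ}(i). The second and fourth express the log-concavity of $P_{n+2}$ and $\bar P_{n+2}$. For the third, \eqref{density} gives $p(-y)=e^{\gamma y}p(y)$, so that
\[
\bar P_{k+1}(0)=\frac1{k!}\int_0^\infty y^kp(y)\dd y,\qquad P_{k+1}(0)=\frac1{k!}\int_0^\infty y^ke^{\gamma y}p(y)\dd y.
\]
The third inequality now says that tilting the density proportional to $y^np(y)\mathbf 1(y>0)$ by $e^{\gamma y}$ increases its mean, which is true for $\gamma>0$. Thus $F_-\leq F_+$ in both cases.

\emph{Step 2: $H(x)\geq\sigma^2\gamma(s+n)F_-$.} Since $M(c)=0$ and $M'(c)\geq0$, equation \eqref{ode} gives $H(c)\geq\sigma^2\gamma(s+n)F_-$. For $c<y<x$, we have $v(y)\geq-\int_c^yM$. Hence, by \eqref{mass} and Lemma \ref{lemJ}(ii),
\[
H'(y)=yM(y)+nv(y)\geq M(y)\Big(y-\frac n{j(y)}\Big)\geq0.
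\]
As $H$ is continuous, $H(x)\geq H(c)$.

\emph{Step 3.} If $m_+\geq\gamma F_+$, the lemma follows from Step 1. Suppose that $m_+<\gamma F_+$. On $(x,\infty)$, the function $-v=A_{n+1}(x)\bar P_{n+1}$ is log-concave, with first derivative $M$ and second derivative $M'$. Therefore
\[
M'(x+)\leq m_+^2/F_+<\gamma m_+.
\]
Letting $y\downarrow x$ in \eqref{ode} and using Step 2, we obtain
\[
\gamma(s+n)(F_-+F_+)\leq x\big(M'(x+)-\gamma m_+\big)+(N-1)m_+\leq(N-1)m_+.
\]
Since $N-1<2(s+n)$, this gives $m_+\geq\gamma F/2$.
\end{proof}

\begin{lemma}\label{lemF}
For all $\theta\in\R$, we have $F\leq\dfrac1{\sigma^2(r+n)}$ and $xF\leq\dfrac1{\sqrt{\theta^2+\sigma^2}}$.
\end{lemma}

\begin{proof}
By \eqref{mass}, $m_-\geq j(x)F$, and by Lemma \ref{lemkey}, $m_+\geq\gamma_+F/2$. So \eqref{jump} gives
\[
\frac1{\sigma^2x}\geq\Big(j(x)+\frac{\gamma_+}2\Big)F.
\]
By Lemma \ref{lemJ}(ii), the bracket is at least $N/x$. By Lemma \ref{lemJ}(iii), it is also at least $\frac1b+\frac\gamma2=\sqrt{\theta^2+\sigma^2}/\sigma^2$.
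\end{proof}

\section{Bounds for derivatives of the solution}

\subsection{Estimates for the solution}

\noindent\emph{Notation.} We write $\osc(g)=\operatorname{ess\,sup}g-\operatorname{ess\,inf}g$, so that $\osc(g)\leq2\|g\|$ and $\osc(h)\leq2\|\tilde h\|$. For $k\geq1$, the statement $\|g^{(k)}\|<\infty$ means that $g^{(k-1)}$ exists and is Lipschitz. Each bound below is asserted whenever its right-hand side is finite. No boundedness of the lower derivatives of $h$ is assumed.

\begin{theorem}\label{main}
Let $r>0$, $\theta\in\R$, $\sigma>0$ and $n\geq0$. Put $c_n=\sup_{x,y}G_n(x,y)$, where $G_n$ is given by \eqref{kernel} and \eqref{explicit}. Then the solution \eqref{soln} satisfies
\begin{align}
\|f^{(n)}\|&\leq\frac1{n+1}\|h^{(n+1)}\|,\label{b1}\\
\|f^{(n)}\|&\leq c_n\osc(h^{(n)}),\label{b2}\\
\|f^{(n+1)}\|&\leq\frac1{\sigma^2(r+n)}\osc(h^{(n)}).\label{b3}
\end{align}
Each constant is the smallest possible, for every choice of $n$, $r$, $\theta$ and $\sigma$. This remains true when $\osc(h^{(n)})$ is replaced by $2\|h^{(n)}\|$. If $|k-n|\geq2$, there is no constant $C$ such that $\|f^{(n)}\|\leq C\|h^{(k)}\|$ for all $h$.
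\end{theorem}

The next result evaluates $c_n$. Let
\[
\Lambda_n(r)=\frac{\Gamma(\frac{n+1}2)\,\Gamma(\frac{r+n}2)}{4\,\Gamma(\frac n2+1)\,\Gamma(\frac{r+n+1}2)},\qquad
\kappa_n(r)=\begin{cases}1/(r+2n),&0<r\leq2,\\ \Lambda_n(r),&r\geq2.\end{cases}
\]
The two expressions for $\kappa_n(2)$ agree. For $r\geq2$, we show in Appendix A that
\begin{equation}\label{kappaup}
\kappa_n(r)<\frac1{\sqrt{(2n+1)(2r+2n-1)}}.
\end{equation}

\begin{proposition}\label{propc}
\begin{enumerate}
\item[(i)] If $r\leq2$ or $\theta=0$, then
\begin{equation}\label{closed}
c_n=\frac{\E[Z^n\mathbf 1(Z>0)]}{n!}\int_0^{1/a}z^nQ(z)^{s-1}\dd z.
\end{equation}
For $\theta=0$, this equals $\Lambda_n(r)/\sigma$.
\item[(ii)] For all values of the parameters,
\begin{equation}\label{twosided}
\frac{\kappa_n(r)}{5\sqrt{\theta^2+\sigma^2}}\leq c_n\leq\frac{\kappa_n(r)}{\sqrt{\theta^2+\sigma^2}}.
\end{equation}
In the upper bound, $\kappa_n(r)$ cannot be replaced by any smaller function of $n$ and $r$.
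\end{enumerate}
\end{proposition}

Since the coefficients of $L$ are unbounded, applications also call for weighted estimates. In these, the derivatives are taken on $\R\setminus\{0\}$.

\begin{proposition}\label{propw}
Let $\omega_n=0$ if $r\geq2$, and $\omega_n=1/(r+n)$ if $r<2$. Then, for $n\geq0$,
\begin{equation}\label{weighted}
\|xf^{(n+1)}(x)\|\leq\frac{1+\omega_n}{\sqrt{\theta^2+\sigma^2}}\osc(h^{(n)}),\qquad
\|xf^{(n+2)}(x)\|\leq\frac{2+\omega_n}{\sigma^2}\osc(h^{(n)}).
\end{equation}
Also, $\|(x-r\theta)f(x)\|\leq(6+3\omega_0)\osc(h)$.
\end{proposition}

\subsection{Further comments and proofs}

For the Kolmogorov distance one takes $h=\mathbf 1_{(-\infty,z]}$, and Theorem \ref{main} gives $\|f\|\leq c_0$ and $\|f'\|\leq1/(\sigma^2r)$. For the Wasserstein distance, it gives
\begin{equation}\label{lip}
\|f\|\leq\|h'\|,\qquad\|f'\|\leq\frac{\|h'\|}{\sqrt{(r+1)(\theta^2+\sigma^2)}},\qquad\|f''\|\leq\frac{2\|h'\|}{\sigma^2(r+1)}.
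\end{equation}
Here we used $2\kappa_1(r)\leq(r+1)^{-1/2}$, which follows from \eqref{kappaup} for $r\geq2$ and is immediate for $r\leq2$. Even for $\theta=0$, the first and last bounds improve the constants $7/2$ and $9$ of \cite{g20} to their optimal values $1$ and $2$. If $\theta=0$, $\sigma^2=1/r$ and $r\to\infty$, the constants of Theorem \ref{main} converge to those of \eqref{normal}.

Two points remain open. When $r>2$ and $\theta\neq0$, we have no closed form for the supremum $c_n$, although \eqref{twosided} determines it within a factor of $5$. Also, we do not claim that the constants in Proposition \ref{propw} are optimal. Their merit is that they do not grow with $r$ or $|\theta|/\sigma$, in contrast to the weighted bounds of \cite{g22}.

It suffices to prove the upper bounds for regular $h$. Indeed, if $h^{(k)}$ is bounded, then the mollifications $h_\varepsilon$ of $h$ are regular, and mollification increases neither $\|h^{(k)}\|$ nor $\osc(h^{(k)})$. The $h_\varepsilon$ converge to $h$ almost everywhere under a common polynomial bound. By \eqref{soln}, the corresponding solutions converge to $f$ at each $x\neq0$, and uniform bounds on their derivatives pass to the limit.

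We shall often use the following fact. If a signed measure has total mass zero and its positive part has mass $F$, then the integral of a bounded continuous function $g$ is at most $F\osc(g)$ in absolute value.

\subsubsection{Proof of the bounds in Theorem \ref{main}}

Inequality \eqref{b1} is immediate from \eqref{rep}.

For \eqref{b2}, let $x>0$. By \eqref{explicit} and Lemma \ref{lemJ}(i), $\partial_yG_n(x,\cdot)$ changes sign once, from positive to negative. Its positive part therefore has mass $\max_yG_n(x,y)$. Since
\begin{equation}\label{diag}
f^{(n)}(x)=\int_\R\partial_yG_n(x,y)h^{(n)}(y)\dd y,
\end{equation}
we obtain $|f^{(n)}(x)|\leq c_n\osc(h^{(n)})$. The case $x<0$ follows by reflection, which replaces $G_n(x,y)$ by $G_n(-x,-y)$.

For \eqref{b3}, write $g=h^{(n)}$, and suppose first that $r\geq2$. For $x>0$, two integrations by parts in \eqref{rep} give
\begin{equation}\label{Mrep}
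f^{(n+1)}(x)=\int_\R M(y)g(y)\dd y.
\end{equation}
So $|f^{(n+1)}(x)|\leq F\osc(g)$, and Lemma \ref{lemF} applies.

Suppose now that $r<2$. We condition on $V$ and $V'$ in Lemma \ref{lemW}(ii), and write $\E_\eta$ for expectation over $\eta$ and $\eta'$. Put $g_+(t,y)=\E_\eta g(y+a_t\eta)$ and $g_-(t,y)=\E_\eta g(y-b_t\eta')$, and let
\[
\Delta_1=g_--g_+,\qquad\Delta_2=g-\frac{b_tg_++a_tg_-}{a_t+b_t}.
\]
Clearly $|\Delta_i|\leq\osc(g)$. Integration by parts gives $\partial_yg_+=(g_+-g)/a_t$, $\partial_yg_-=(g-g_-)/b_t$ and
\begin{equation}\label{laplace}
-\E_\eta g''(y+a_t\eta-b_t\eta')=\frac{\partial_y\Delta_1(t,y)}{a_t+b_t}=\frac{\Delta_2(t,y)}{a_tb_t}.
\end{equation}
By \eqref{rep} and \eqref{moments},
\[
|f^{(n+1)}(x)|\leq\osc(g)\int_0^1t^{n+1}\frac{t^{r-2}}{\sigma^2}\dd t=\frac{\osc(g)}{\sigma^2(r+n)}.\tag*{$\square$}
\]

\subsubsection{Proof of the optimality assertions in Theorem \ref{main}}

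For $h(x)=x^{n+1}/(n+1)!$, formula \eqref{rep} gives $f^{(n)}=-1/(n+1)$. This shows that \eqref{b1} is optimal, and also excludes a bound in terms of $\|h^{(k)}\|$ for $k\geq n+2$.

Next, let $h^{(n+1)}$ be a smooth probability density concentrating at $y$. Then $\osc(h^{(n)})=1$, and $f^{(n)}(x)\to-G_n(x,y)$ by \eqref{rep}. So \eqref{b2} is optimal.

For \eqref{b3}, differentiate \eqref{steineq} $n$ times and set $x=0$:
\[
\sigma^2(r+n)f^{(n+1)}(0)=\tilde h^{(n)}(0)-(r+2n)\theta f^{(n)}(0)+nf^{(n-1)}(0).
\]
Take $h^{(n)}(y)=\chi(y/\varepsilon)$, where $\chi$ is smooth with compact support and $0\leq\chi\leq\chi(0)=1$. As $\varepsilon\to0$, we have $\tilde h^{(n)}(0)\to1$. Also $f^{(n)}(0)\to0$ by \eqref{diag}, and, if $n\geq1$, $f^{(n-1)}(0)\to0$ by \eqref{rep}. Hence $f^{(n+1)}(0)\to1/(\sigma^2(r+n))$, while $\osc(h^{(n)})=1$.

Adding a constant to $h^{(n)}$ does not change $f^{(n)}$. In the last two examples we may therefore arrange that $\osc(h^{(n)})=2\|h^{(n)}\|$.

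Finally, let $k\leq n-2$, and take $h(x)=e^{zx}$ with $z=i\lambda$, $\lambda>0$. By \eqref{rep},
\[
f^{(n)}(0)=-\frac{z^{n+1}}{Q(z)}\int_0^1t^n\Big(\frac{Q(tz)}{Q(z)}\Big)^{s-1}\dd t.
\]
Since $t^2\leq|Q(tz)/Q(z)|\leq1$, dominated convergence gives $|f^{(n)}(0)|\sim\lambda^{n-1}/(\sigma^2(r+n-1))$ as $\lambda\to\infty$. As $\|h^{(k)}\|=\lambda^k$, the real or the imaginary part of $h$ violates any proposed bound. (Oscillating test functions were used for this purpose, at low orders, in \cite{g20}.)\hfill$\square$

\subsubsection{Proof of Proposition \ref{propc}}

By \eqref{kernel}, $c_n\leq\int_0^1t^n\|w_t\|\dd t$. If $r\leq2$ or $\theta=0$, then $\|w_t\|=w_t(0)$ by Lemma \ref{lemW}, and so $c_n=G_n(0,0)$. Letting $x=y\downarrow0$ in \eqref{explicit} gives \eqref{closed}. Its value for $\theta=0$ is computed in Appendix A.

Let $r\geq2$. By Lemma \ref{lemW}(i), the case $\theta=0$ shows that $\int_0^1t^n\int\psi_t^2\dd t=\Lambda_n(r)$. The density $\psi_t$ does not depend on $\theta$ or $\sigma$. So the same lemma gives, for all $\theta$,
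\[
c_n\leq\frac{2\Lambda_n(r)}{a+b}=\frac{\kappa_n(r)}{\sqrt{\theta^2+\sigma^2}},
\]
with equality at $\theta=0$.

Let $r\leq2$. By \eqref{moments},
\begin{equation}\label{csmall}
c_n=\int_0^1t^n\,\E\frac1{a_t+b_t}\dd t\leq\frac1{(a+b)(n+s)}=\frac{\kappa_n(r)}{\sqrt{\theta^2+\sigma^2}}.
\end{equation}
If $\theta>0$ is fixed and $\sigma\to0$, then $b/a\to0$. By Fatou's lemma, $(a+b)c_n\to\int_0^1t^{n+s-1}\dd t=1/(n+s)$, so this bound cannot be improved either. The lower bound in \eqref{twosided} is proved in Appendix A.\hfill$\square$

\subsubsection{Proof of Proposition \ref{propw}}

Write $g=h^{(n)}$. Suppose first that $r\geq2$ and $x>0$. The first bound in \eqref{weighted} follows from \eqref{Mrep} and Lemma \ref{lemF}. Differentiating \eqref{Mrep} in $x$, and using \eqref{Mform} and \eqref{jump}, gives
\[
f^{(n+2)}(x)=\frac{g(x)}{\sigma^2x}+\int_{-\infty}^x\big(B_{n+2}(x)P_n-C_{n+2}(x)J_n\big)g-A_{n+2}(x)\int_x^\infty\bar P_ng.
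\]
Taking $g=1$ shows that the signed measure on the right has total mass zero. By Lemma \ref{lemJ}(i), its density is non-negative on an interval $(-\infty,y_0)$ with $y_0\leq x$, and non-positive elsewhere. From their definitions, $B_{n+2}\leq B_{n+1}/b$ and $C_{n+2}\geq C_{n+1}/b$. The density therefore has positive mass
\[
B_{n+2}(x)P_{n+1}(y_0)-C_{n+2}(x)J_{n+1}(y_0)\leq\frac{v(y_0)}b\leq\frac Fb\leq j(x)F\leq m_-\leq\frac1{\sigma^2x}.
\]
Adding the atom at $x$, we obtain $|f^{(n+2)}(x)|\leq2\osc(g)/(\sigma^2x)$.

Suppose now that $r<2$. Put $\varphi_1(t)=t^{n+1}/(a_t+b_t)$ and $\varphi_2(t)=t^{n+2}/(a_tb_t)$. By \eqref{rep} and \eqref{laplace},
\[
xf^{(n+i)}(x)=\E\int_0^1\varphi_i(t)\Big\{\frac{\mathrm d}{\mathrm dt}\big[\Delta_i(t,tx)\big]-(\partial_t\Delta_i)(t,tx)\Big\}\dd t,\quad i=1,2.
\]
The logarithmic derivatives of $a_t$ and $b_t$ lie in $[0,1/t]$. This has three consequences. First, $\varphi_i$ is non-decreasing, with $\varphi_i(0)=0$. Second, the weight $a_t/(a_t+b_t)$ has derivative at most $1/(4t)$ in absolute value. Third, differentiating the exponential density in its scale gives
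\[
|\partial_tg_\pm|\leq\frac{\osc(g)}t\int_1^\infty(\tau-1)e^{-\tau}\dd\tau=\frac{\osc(g)}{et}.
\]
Thus $|\partial_t\Delta_i|\leq\osc(g)/t$ for $i=1,2$. Integrating the first term by parts,
\[
|xf^{(n+i)}(x)|\leq\osc(g)\bigg\{2\varphi_i(1)+\E\int_0^1\frac{\varphi_i(t)}t\dd t\bigg\}.
\]
Now $\varphi_1(1)=1/(a+b)$ and $\varphi_2(1)=1/\sigma^2$. By \eqref{moments}, the last expectation is at most $1/((a+b)(n+s))$ for $i=1$, and equals $1/(\sigma^2(r+n))$ for $i=2$. This proves \eqref{weighted}.

The bound on $(x-r\theta)f(x)$ follows by estimating the other terms of \eqref{steineq}, using $\|\tilde h\|\leq\osc(h)$ and the case $n=0$ of \eqref{b3} and \eqref{weighted}.\hfill$\square$

\section{Connection with the Malliavin--Stein method}

Let $W$ be a centred random variable. Suppose that there are integrable random variables $\Gamma_2$ and $\Gamma_3$ such that
\begin{equation}\label{ibp}
\E[W\phi(W)]=\E[\Gamma_2\phi'(W)],\qquad\E[\Gamma_2\phi(W)]=\E\Gamma_2\,\E\phi(W)+\E[\Gamma_3\phi'(W)]
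\end{equation}
for all smooth $\phi$ with $\phi$ and $\phi'$ bounded. The iterated gamma operators of Malliavin calculus provide such variables for every element of a Wiener chaos \cite{np}. The argument below is that of Eichelsbacher and Th\"ale \cite{et}, for which explicit constants were first supplied in \cite{g22}. Only the constants are new.

\begin{corollary}
Let $Z\sim\mathrm{VG}(r,\theta,\sigma,0)$, and suppose that \eqref{ibp} holds. Then the Wasserstein distance satisfies
\[
d_{\mathrm W}(W,Z-r\theta)\leq\frac{2\,\E|\Gamma_3-2\theta\Gamma_2-\sigma^2(W+r\theta)|}{\sigma^2(r+1)}+\frac{|\E\Gamma_2-r(\sigma^2+2\theta^2)|}{\sqrt{(r+1)(\theta^2+\sigma^2)}}.
\]
\end{corollary}

\begin{proof}
It is enough to consider regular $h$ with $\|h'\|\leq1$. Put $Y=W+r\theta$. Then
\[
Lf(Y)=\sigma^2Yf''(Y)+\big(r(\sigma^2+2\theta^2)+2\theta W\big)f'(Y)-Wf(Y).
\]
By \eqref{ibp}, we have $\E[Wf'(Y)]=\E[\Gamma_2f''(Y)]$ and $\E[Wf(Y)]=\E\Gamma_2\,\E f'(Y)+\E[\Gamma_3f''(Y)]$. Therefore
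\[
\E h(Y)-\E h(Z)=\E\big[(\sigma^2Y+2\theta\Gamma_2-\Gamma_3)f''(Y)\big]+\big(r(\sigma^2+2\theta^2)-\E\Gamma_2\big)\E f'(Y),
\]
and the result follows from \eqref{lip}.
\end{proof}

\appendix

\section{Further calculations}

\subsection{The symmetric case}

Let $\theta=0$. Then $Z$ has the law of $\sigma\sqrt{2X}\,Y$, where $X\sim\Gamma(s,1)$ and $Y\sim N(0,1)$ are independent. Hence
\[
\E[Z^n\mathbf 1(Z>0)]=\frac{2^{n-1}\sigma^n\Gamma(s+\frac n2)\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(s)},\qquad
\int_0^{1/\sigma}z^n(1-\sigma^2z^2)^{s-1}\dd z=\frac{\Gamma(\frac{n+1}2)\Gamma(s)}{2\sigma^{n+1}\Gamma(s+\frac{n+1}2)}.
\]
By the duplication formula $\sqrt\pi\,n!=2^n\Gamma(\frac{n+1}2)\Gamma(\frac n2+1)$, the right-hand side of \eqref{closed} equals $\Lambda_n(r)/\sigma$.

\subsection{Bounds for $\Lambda_n(r)$}

Watson's inequality \cite{watson} states that $\Gamma(y+1)>\sqrt{y+1/4}\;\Gamma(y+1/2)$ for $y\geq0$. For $R(y)=\Gamma(y)/\Gamma(y+1/2)$, it gives $R(y)>\sqrt{y+1/4}/y$ for $y>0$, and $R(y)<(y-1/4)^{-1/2}$ for $y\geq1/2$. Since $\Lambda_n(r)=\frac14R(\frac{n+1}2)R(\frac{r+n}2)$, we obtain \eqref{kappaup}. We also obtain, for all $r>0$,
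\begin{equation}\label{Lambdalow}
\Lambda_n(r)>\frac{\sqrt{(2n+3)(2r+2n+1)}}{4(n+1)(r+n)}\geq\frac{\sqrt3}{4(r+n)}.
\end{equation}

\subsection{The lower bound in \eqref{twosided}}

Let $r\leq2$. For fixed $a+b$, the expectation in \eqref{csmall} is convex and symmetric in $(a,b)$, so it is smallest when $a=b$. Hence $c_n\geq\Lambda_n(r)/\sqrt{\theta^2+\sigma^2}$. By \eqref{Lambdalow}, $\Lambda_n(r)\geq\kappa_n(r)/5$.

Let $r\geq2$, and take $x=(s-1)(a-b)$. By \eqref{mgf}, the variable $tx+W_t$ has mean $s(a-b)$, which does not depend on $t$, and variance $(a^2+b^2)(s-(s-1)t^2)$. The probability density $(n+1)G_n(x,\cdot)$ therefore has variance
\[
S=\frac{(a^2+b^2)(r+n+1)}{n+3}\leq\frac{4(\theta^2+\sigma^2)(r+n+1)}{n+3}.
\]
A density with variance $S$ has supremum at least $(12S)^{-1/2}$, the uniform density being extremal. Together with \eqref{kappaup}, this gives
\[
\frac{\kappa_n(r)^2}{(\theta^2+\sigma^2)c_n^2}\leq48\cdot\frac{(n+1)^2}{(n+3)(2n+1)}\cdot\frac{r+n+1}{2r+2n-1}\leq24,
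\]
as required.

\begin{thebibliography}{99}
\small

\bibitem{ah} Arras, B. and Houdr\'e, C. \emph{On Stein's Method for Infinitely Divisible Laws with Finite First Moment.} Springer, 2019.

\bibitem{aet} Azmoodeh, E., Eichelsbacher, P. and Th\"ale, C. Optimal variance-gamma approximation on the second Wiener chaos. \emph{J. Funct. Anal.} \textbf{282} (2022), 109450.

\bibitem{barbour} Barbour, A. D. Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} \textbf{84} (1990), 297--322.

\bibitem{biv} Barman, K., Ichiba, T. and Vellaisamy, P. Bilateral gamma approximation on Wiener space. arXiv:2409.20546.

\bibitem{bu} Barman, K. and Upadhye, N. S. Stein's method for tempered stable distributions. arXiv:2008.05818.

\bibitem{daly} Daly, F. Upper bounds for Stein-type operators. \emph{Electron. J. Probab.} \textbf{13} (2008), 566--587.

\bibitem{dgv} D\"obler, C., Gaunt, R. E. and Vollmer, S. J. An iterative technique for bounding derivatives of solutions of Stein equations. \emph{Electron. J. Probab.} \textbf{22} (2017), no. 96.

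\bibitem{et} Eichelsbacher, P. and Th\"ale, C. Malliavin--Stein method for variance-gamma approximation on Wiener space. \emph{Electron. J. Probab.} \textbf{20} (2015), no. 123.

\bibitem{thesis} Gaunt, R. E. \emph{Rates of Convergence of Variance-Gamma Approximations via Stein's Method.} D.Phil. thesis, University of Oxford, 2013.

\bibitem{g14} Gaunt, R. E. Variance-gamma approximation via Stein's method. \emph{Electron. J. Probab.} \textbf{19} (2014), no. 38.

\bibitem{g16} Gaunt, R. E. Rates of convergence in normal approximation under moment conditions via new bounds on solutions of the Stein equation. \emph{J. Theoret. Probab.} \textbf{29} (2016), 231--247.

\bibitem{g20} Gaunt, R. E. Wasserstein and Kolmogorov error bounds for variance-gamma approximation via Stein's method I. \emph{J. Theoret. Probab.} \textbf{33} (2020), 465--505.

\bibitem{g22} Gaunt, R. E. Stein factors for variance-gamma approximation in the Wasserstein and Kolmogorov distances. \emph{J. Math. Anal. Appl.} \textbf{514} (2022), 126274.

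\bibitem{g24} Gaunt, R. E. On Stein factors in Stein's method for normal approximation. arXiv:2410.05475.

\bibitem{gr} Goldstein, L. and Rinott, Y. Multivariate normal approximations by Stein's method and size bias couplings. \emph{J. Appl. Probab.} \textbf{33} (1996), 1--17.

\bibitem{kkp} Kotz, S., Kozubowski, T. J. and Podg\'orski, K. \emph{The Laplace Distribution and Generalizations.} Birkh\"auser, 2001.

\bibitem{np} Nourdin, I. and Peccati, G. \emph{Normal Approximations with Malliavin Calculus.} Cambridge University Press, 2012.

\bibitem{nist} Olver, F. W. J., Lozier, D. W., Boisvert, R. F. and Clark, C. W. (eds.) \emph{NIST Handbook of Mathematical Functions.} Cambridge University Press, 2010.

\bibitem{prekopa} Pr\'ekopa, A. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 335--343.

\bibitem{rs} Rapin, F. and Swan, Y. Representations of solutions to Stein equations and their derivatives over their support. arXiv:2609.17881.

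\bibitem{stein} Stein, C. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol. 2 (1972), 583--602.

\bibitem{watson} Watson, G. N. A note on gamma functions. \emph{Edinburgh Math. Notes} \textbf{42} (1959), 7--9.

\end{thebibliography}

\end{document}
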